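\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\XX}{\boldsymbol{X}}
\newcommand{\YY}{\boldsymbol{Y}}
\newcommand{\NN}{\boldsymbol{N}}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\yy}{\boldsymbol{y}}
\newcommand{\nn}{\boldsymbol{n}}
\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\lv}{\boldsymbol{\ell}}
\newcommand{\ee}{\boldsymbol{e}}
\newcommand{\oo}{\boldsymbol{0}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\ZZ}{\mathbb{Z}_+^K}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
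\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the Dirichlet expansion for the Wright--Fisher diffusion with selection via moment equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sant, Jenkins and Ruggiero recently showed that the transition function of the Wright--Fisher diffusion with parent-independent mutation and genic selection is a mixture of ordinary Dirichlet laws, weighted by the law of an explicit birth-and-death process started from infinity. Their proof combines a duality, an inversion of tilted moments, reversibility, and an adaptation of the coupling construction of Barbour, Ethier and Griffiths.

We give an elementary proof which uses none of these. A single identity for rising factorials shows that two families of bounded functions of the birth-and-death process obey a closed linear system of equations. The first family reproduces the moments of the diffusion, and the second determines the mixing weights. This yields the existence of the entrance law and the expansion together, for every initial state and all nonnegative mutation parameters.
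\end{abstract}

\section{Introduction}\label{sec:intro}

The Wright--Fisher (WF) diffusion describes the frequencies of $K$ alleles in a large population \citep[Ch.~10]{EK}. When there is no selection and mutation is parent-independent, its law at a fixed time is a mixture of Dirichlet distributions, whose weights are those of a death process started from infinity \citep{Griffiths80,Tavare84,EG93}. \citet{BEG} extended this picture to models with selection. In their expansion the components are exponentially tilted, and the death process becomes a $K$-type birth-and-death process whose rates involve the normalising constants of the components. A large part of their paper is a coupling argument showing that this process can be started from infinity.

For genic selection, \citet[Theorem~4.1]{SJR} found a much more explicit expansion, with untilted Dirichlet components and a birth-and-death process whose rates are polynomials. The process and the expansion are both due to them. Their derivation follows the plan of \citet{BEG}, including the couplings, and is the only one of which we are aware.

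Here we prove their theorem by comparing moments. The moments of the Dirichlet components are ratios of rising factorials, and we check that their expectations along the birth-and-death process solve the moment equations of the diffusion. This alone does not show that the process has a limit law when started from infinity, because a Dirichlet mixture does not determine its weights. Our main observation is that the problem disappears once the denominator of each ratio is given \emph{one more factor}. The modified ratios do determine the weights, and the same calculation gives equations for them as well. The construction of the entrance law is thereby reduced to a Gronwall-type iteration.

Several ingredients have precedents. Moment calculations for Dirichlet mixtures underlie the neutral result of \citet{EG93}. The equations for the unmodified ratios express an intertwining in the sense of \citet{RP81}. Relations of this kind are derived from duality and reversibility in \citet[Proposition~2.2]{PR14}, and \citet{Hudec} gives a different intertwining for the neutral WF diffusion. The iteration is the one used in Ovsyannikov's method for infinite hierarchies of equations (see \citealp{Finkelshtein}), and tightness comes from the Riccati comparison customary for processes that come down from infinity. We prove both in the form needed.

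Section~\ref{sec:model} fixes notation and recalls the existing argument. Section~\ref{sec:moments} derives the moment equations and three short lemmas, from which the theorem is deduced in Section~\ref{sec:main}. Section~\ref{sec:discussion} comments on the scope of the method.

\section{The model and the existing proof}\label{sec:model}

\subsection{The diffusion and the birth-and-death process}

Let $\mathbb{Z}_+=\{0,1,\dots\}$ and let $\ee_1,\dots,\ee_K$ be the unit vectors of $\mathbb{R}^K$. Write $z_{(r)}=z(z+1)\cdots(z+r-1)$, with $z_{(0)}=1$. For $\bb\in\mathbb{R}^K$ and $\kk\in\ZZ$, put
\[
|\bb|=\sum_{i}\beta_i,\qquad \bb^{\kk}=\prod_i\beta_i^{k_i},\qquad \bb_{(\kk)}=\prod_i(\beta_i)_{(k_i)}.
\]
Fix $\ba,\bs\in[0,\infty)^K$ and set $\theta=|\ba|$. The WF diffusion $(\XX_t)_{t\ge0}$ on $\Delta_K=\{\xx\in[0,1]^K:|\xx|=1\}$ has generator
\begin{equation}\label{eq:generator}
\cA=\frac12\sum_{i,l=1}^K x_i(\delta_{il}-x_l)\frac{\partial^2}{\partial x_i\partial x_l}
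+\frac12\sum_{i=1}^K\bigl[\alpha_i-\theta x_i+x_i(\sigma_i-\langle\bs,\xx\rangle)\bigr]\frac{\partial}{\partial x_i}.
\end{equation}
Arbitrary real selection coefficients are covered, since subtracting their minimum from each of them does not alter $\cA$ on $\Delta_K$. We denote the transition function by $P_{\ba}^{\bs}(\xx,d\yy;t)$. All we use about the diffusion is Dynkin's formula, $\frac{d}{dt}\EE_{\xx}[f(\XX_t)]=\EE_{\xx}[\cA f(\XX_t)]$, for polynomials $f$.

For $\bb\in[0,\infty)^K\setminus\{\oo\}$, the Dirichlet distribution $\Pi_{\bb}$ is the law of $\YY/|\YY|$, where the $Y_i$ are independent $\mathrm{Gamma}(\beta_i,1)$ variables and $Y_i=0$ if $\beta_i=0$. As $\YY/|\YY|$ is independent of $|\YY|$,
\begin{equation}\label{eq:dirichlet}
\int_{\Delta_K}\yy^{\kk}\,\Pi_{\bb}(d\yy)=\frac{\bb_{(\kk)}}{|\bb|_{(|\kk|)}}.
\end{equation}

\begin{definition}[\citealp{SJR}]\label{def:chain}
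The process $(\NN_t)_{t\ge0}$ is the Markov chain on $\ZZ$ whose only jumps are, for $i=1,\dots,K$,
\[
\nn\to\nn-\ee_i\ \text{ at rate }\ \tfrac12 n_i(\theta+|\nn|-1),
\qquad
\nn\to\nn+\ee_i\ \text{ at rate }\ \tfrac12\sigma_i(\alpha_i+n_i).
\]
We write $\cQ$ for its generator and $b_{\nn\lv}(t)=\PP_{\nn}(\NN_t=\lv)$.
\end{definition}

The law $\Pi_{\ba+\nn}$ is defined when $\nn$ belongs to
\[
E=\{\nn\in\ZZ:\theta+|\nn|>0\}.
\]
Thus $E=\ZZ$ unless $\theta=0$. In that case $E$ omits the origin, which cannot be reached because the death rate vanishes when $|\nn|=1$. We therefore take $E$ as the state space. In the formulas below, any term with a state or index outside $E$ has coefficient zero and is read as zero.

The total birth rate is at most $|\bs|(\theta+|\nn|)/2$. Hence $\sup_{s\le t}|\NN_s|$ is stochastically dominated by the value at time $t$ of a linear pure birth process with immigration, which has moments of all orders. So the chain does not explode, and by stopping and dominated convergence Dynkin's formula, $\frac{d}{dt}\EE_{\nn}[f(\NN_t)]=\EE_{\nn}[\cQ f(\NN_t)]$, holds for every $f$ of polynomial growth.

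\subsection{The existing argument and its main difficulty}

Write $\nn\to(\infty,\xx)$ to mean that $|\nn|\to\infty$ and $\nn/|\nn|\to\xx$. The theorem of \citet{SJR} states that
\begin{equation}\label{eq:SJR}
P_{\ba}^{\bs}(\xx,\cdot\,;t)=\sum_{\lv}b_{\lv}(t;\xx)\,\Pi_{\ba+\lv},
\qquad\text{where}\quad
b_{\lv}(t;\xx)=\liminf_{\nn\to(\infty,\xx)}b_{\nn\lv}(t).
\end{equation}
They first prove, for strictly positive $\ba$, a duality between $\XX$ and $\NN$ with respect to multiples of $e^{-\langle\bs,\xx\rangle}\xx^{\nn}$. They next show that the lower limits in \eqref{eq:SJR} sum to one, by adapting Sections~4 and~5 of \citet{BEG}. An inversion of the tilted moments then identifies the transition density, reversibility exchanges its two arguments, and a limit in $\ba$ covers vanishing mutation parameters.

The conclusion of the second step is part of the theorem: \eqref{eq:SJR} forces the lower limits to sum to one, and hence to be limits. Moreover, convergence of the weights does not follow from convergence of the mixtures, in view of the relations $\Pi_{\bb}=\sum_i(\beta_i/|\bb|)\Pi_{\bb+\ee_i}$. We thus need more test functions than the Dirichlet moments provide.

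\section{Moment equations}\label{sec:moments}

\subsection{Two families of test functions}

For $j\in\{0,1\}$ and $\kk,\nn\in E$, define
\begin{equation}\label{eq:F}
F^j_{\kk}(\nn)=\frac{(\ba+\nn)_{(\kk)}}{(\theta+|\nn|)_{(|\kk|+j)}}.
\end{equation}
By \eqref{eq:dirichlet}, $F^0_{\kk}(\nn)\in[0,1]$ is the $\kk$th moment of $\Pi_{\ba+\nn}$, and
\begin{equation}\label{eq:relations}
\sum_{i}F^0_{\kk+\ee_i}(\nn)=F^0_{\kk}(\nn),
\qquad
F^1_{\kk}(\nn)=\frac{F^0_{\kk}(\nn)}{\theta+|\nn|+|\kk|}.
\end{equation}
In particular, both families are bounded uniformly in $\kk,\nn\in E$. For fixed $\kk$,
\begin{equation}\label{eq:boundary}
F^0_{\kk}(\nn)\to\xx^{\kk}
\quad\text{and}\quad
F^1_{\kk}(\nn)\to0
\qquad\text{as }\nn\to(\infty,\xx).
\end{equation}

Let $L_j=D_j+S_j$ act on arrays $u=(u_{\kk})_{\kk\in E}$ as follows, where $r=|\kk|+j$:
\begin{equation}\label{eq:L}
\begin{aligned}
2(D_ju)_{\kk}&=\sum_i k_i(\alpha_i+k_i-1)\,u_{\kk-\ee_i}-r(\theta+r-1)\,u_{\kk},\\
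2(S_ju)_{\kk}&=\sum_i\sigma_i\,(k_i\,u_{\kk}-r\,u_{\kk+\ee_i}).
\end{aligned}
\end{equation}
Applying \eqref{eq:generator} to a monomial gives
\[
2\cA\xx^{\kk}=\sum_i k_i(\alpha_i+k_i-1)\xx^{\kk-\ee_i}-|\kk|(\theta+|\kk|-1)\xx^{\kk}
+\sum_i\sigma_i\bigl(k_i\xx^{\kk}-|\kk|\xx^{\kk+\ee_i}\bigr).
\]
The moments $v_{\kk}(t;\xx)=\EE_{\xx}[\XX_t^{\kk}]$ of the diffusion therefore solve
\begin{equation}\label{eq:v}
\frac{d}{dt}v=L_0v.
\end{equation}
Here and below, equations between arrays hold coordinatewise. The chain satisfies equations of the same form.

\begin{proposition}\label{prop:moments}
For each $\nn\in E$, the arrays $w^j_{\kk}(t;\nn)=\EE_{\nn}[F^j_{\kk}(\NN_t)]$ solve
\begin{equation}\label{eq:w}
\frac{d}{dt}w^0=L_0w^0,
\qquad
\frac{d}{dt}w^1=L_1w^1+\tfrac12w^0.
\end{equation}
\end{proposition}

\begin{proof}
By Dynkin's formula, it is enough to show that for all $\kk,\nn\in E$
\begin{equation}\label{eq:key}
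\cQ F^j_{\kk}(\nn)=\bigl(L_jF^j(\nn)\bigr)_{\kk}+\tfrac{j}{2}F^0_{\kk}(\nn).
\end{equation}
Put $\bb=\ba+\nn$, $a=\theta+|\nn|>0$ and $r=|\kk|+j$, and abbreviate $F^j$ to $F$, so that $F_{\kk}(\nn)=\bb_{(\kk)}/a_{(r)}$. Both sides of \eqref{eq:key} vanish if $r=0$, so let $r\ge1$.

\emph{Births.} Directly from \eqref{eq:F},
\[
\beta_iF_{\kk}(\nn+\ee_i)=aF_{\kk+\ee_i}(\nn),
\qquad
(\beta_i+k_i)F_{\kk}(\nn)=(a+r)F_{\kk+\ee_i}(\nn).
\]
Subtracting gives $\beta_i[F_{\kk}(\nn+\ee_i)-F_{\kk}(\nn)]=k_iF_{\kk}(\nn)-rF_{\kk+\ee_i}(\nn)$. Hence births contribute $(S_jF(\nn))_{\kk}$ to $\cQ F_{\kk}(\nn)$.

\emph{Deaths.} We have
\begin{equation}\label{eq:death}
n_i(a-1)F_{\kk}(\nn-\ee_i)
=\frac{n_i(\bb-\ee_i)_{(\kk)}}{a_{(r-1)}}
=\frac{(n_i-k_i)\bb_{(\kk)}+k_i(\alpha_i+k_i-1)\bb_{(\kk-\ee_i)}}{a_{(r-1)}}.
\end{equation}
If $\nn-\ee_i\in E$, the first equality follows from $(a-1)_{(r)}=(a-1)a_{(r-1)}$. Otherwise it reads $0=0$, since either $n_i=0$, or else $\theta=0$, $\bb=\ee_i$ and $\kk\ne\oo$. The second equality is trivial if $k_i=0$. If $k_i\ge1$, it is obtained on multiplying
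\[
n_i(\beta_i-1)=(n_i-k_i)(\beta_i+k_i-1)+k_i(\alpha_i+k_i-1)
\]
by $\bb_{(\kk-\ee_i)}/a_{(r-1)}$. Now sum \eqref{eq:death} over $i$ and subtract $|\nn|(a-1)F_{\kk}(\nn)$. The contribution of deaths to $2\cQ F_{\kk}(\nn)$ is then seen to be
\[
\sum_i k_i(\alpha_i+k_i-1)F_{\kk-\ee_i}(\nn)
+\bigl[(|\nn|-r+j)(a+r-1)-|\nn|(a-1)\bigr]F_{\kk}(\nn).
\]
The bracket equals $-r(\theta+r-1)+j(a+r-1)$, and $j(a+r-1)F_{\kk}(\nn)=jF^0_{\kk}(\nn)$ by \eqref{eq:relations}. The last display is therefore $2(D_jF(\nn))_{\kk}+jF^0_{\kk}(\nn)$, which proves \eqref{eq:key}.
\end{proof}

The purpose of the extra factor in $F^1$ is to distinguish different values of $|\nn|$.

\begin{lemma}\label{lem:separation}
If $\sum_{\lv\in E}|c_{\lv}|<\infty$ and $\sum_{\lv\in E}c_{\lv}F^1_{\kk}(\lv)=0$ for every $\kk\in E$, then $c_{\lv}=0$ for all $\lv\in E$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq:shift}
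\sum_{\lv\in E}\frac{c_{\lv}F^0_{\kk}(\lv)}{\theta+|\lv|+|\kk|+d}=0,
\qquad \kk\in E,\ d\in\mathbb{Z}_+.
\end{equation}
Indeed, by \eqref{eq:relations}, the case $d=0$ is the hypothesis, and the case $(\kk,d+1)$ is the sum over $i$ of the cases $(\kk+\ee_i,d)$.

Fix $\kk\in E$ and set $g(s)=\sum_{\lv}c_{\lv}F^0_{\kk}(\lv)s^{|\lv|}$, a series that converges uniformly on $[0,1]$. For $d\ge1$, \eqref{eq:shift} says that $\int_0^1s^{d-1}s^{\theta+|\kk|}g(s)\,ds=0$. By the Weierstrass theorem $g$ vanishes on $(0,1]$, so all its Taylor coefficients vanish. Thus, for each $m\in\mathbb{Z}_+$ with $\theta+m>0$,
\[
\sum_{|\lv|=m}c_{\lv}\,(\ba+\lv)_{(\kk)}=0,\qquad \kk\in E.
\]
If $\theta=0$, this also holds for $\kk=\oo$, by summing the cases $\kk=\ee_i$ and dividing by $m$. The polynomials $\lv\mapsto(\ba+\lv)_{(\kk)}$, $\kk\in\ZZ$, have leading terms $\lv^{\kk}$. They therefore span all polynomials, and hence all functions on the finite set $\{\lv\in\ZZ:|\lv|=m\}$. So $c$ vanishes on this set.
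\end{proof}

\subsection{Stability and tightness}

Two estimates allow us to send the initial state of the chain to infinity. The first says that bounded solutions of the moment equations depend continuously on their data.

\begin{lemma}\label{lem:stability}
Fix $j\in\{0,1\}$. For $p\ge1$, let $u^p(t)$ and $\varepsilon^p(t)$, $t\ge0$, be arrays indexed by $E$ such that
\[
\frac{d}{dt}u^p=L_ju^p+\varepsilon^p.
\]
Assume that their entries are continuous in $t$ and bounded in absolute value by a constant $C$ independent of $p$, $\kk$ and $t$. If $u^p_{\kk}(0)\to0$ and $\varepsilon^p_{\kk}(t)\to0$ as $p\to\infty$ for all $\kk$ and $t$, then $u^p_{\kk}(t)\to0$ for all $\kk$ and $t$.
\end{lemma}

\begin{proof}
For $m\ge2$, let $E_m=\{\kk\in E:|\kk|<m\}$ and $\|u\|_m=\max_{\kk\in E_m}|u_{\kk}|$. On arrays indexed by $E_m$, the operator $D_j$ is a finite matrix with nonnegative off-diagonal entries. Its row sums are nonpositive, because
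\[
\sum_ik_i(\alpha_i+k_i-1)\le|\kk|(\theta+|\kk|-1)\le r(\theta+r-1).
\]
Hence $e^{tD_j}$ is substochastic, and so is a contraction for $\|\cdot\|_m$. Also $\|S_ju\|_m\le m|\bs|\,\|u\|_{m+1}$, since $k_i\le r\le m$ on $E_m$. Variation of constants gives
\[
\|u^p(t)\|_m\le\|u^p(0)\|_m+\int_0^t\bigl(m|\bs|\,\|u^p(s)\|_{m+1}+\|\varepsilon^p(s)\|_m\bigr)\,ds.
\]
Put $U_m(t)=\limsup_{p}\|u^p(t)\|_m\le C$. The reverse Fatou lemma yields $U_m(t)\le m|\bs|\int_0^tU_{m+1}(s)\,ds$, and after $d$ iterations
\[
U_m(t)\le C\,m_{(d)}\frac{(|\bs|t)^d}{d!}=C\binom{m+d-1}{m-1}(|\bs|t)^d.
\]
For $t\le\tau:=1/(1+|\bs|)$ this tends to zero as $d\to\infty$, for every $m$. The claim thus holds on $[0,\tau]$. Repeating the argument from the times $\tau,2\tau,\dots$ completes the proof.
\end{proof}

The second estimate shows that, for fixed $t>0$, the laws of $\NN_t$ under all initial states form a tight family.

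\begin{lemma}\label{lem:tight}
There is a constant $\kappa>0$ such that $\EE_{\nn}|\NN_t|\le\kappa+4/t$ for all $\nn\in E$ and $t>0$.
\end{lemma}

\begin{proof}
Let $f(\nn)=|\nn|$ and $\kappa^2=(1+|\bs|)^2+2\langle\bs,\ba\rangle$. Then
\[
2\cQ f(\nn)\le-|\nn|^2+(1+|\bs|)|\nn|+\langle\bs,\ba\rangle\le\tfrac12(\kappa^2-|\nn|^2).
\]
By Dynkin's formula and Jensen's inequality, $\mu(t)=\EE_{\nn}|\NN_t|$ satisfies $\mu'\le(\kappa^2-\mu^2)/4$. The function $h(t)=\kappa+4/t$ satisfies $h'>(\kappa^2-h^2)/4$ and exceeds $\mu$ near $t=0$. At a first time with $\mu=h$ we would have $\mu'\ge h'$, contradicting these two inequalities.
\end{proof}

\section{The transition function representation}\label{sec:main}

We can now prove \eqref{eq:SJR}. The statement below includes both Theorem~4.1 of \citet{SJR} and their Proposition~3.6 on the entrance law.

\begin{theorem}\label{thm:main}
Let $\ba,\bs\in[0,\infty)^K$ and $t>0$. For every $\xx\in\Delta_K$, the limits
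\[
b_{\lv}(t;\xx)=\lim_{\nn\to(\infty,\xx)}b_{\nn\lv}(t),\qquad\lv\in E,
\]
exist and form a probability mass function, which depends continuously on $\xx$ in total variation. The WF diffusion with generator \eqref{eq:generator} has transition function
\begin{equation}\label{eq:expansion}
P_{\ba}^{\bs}(\xx,d\yy;t)=\sum_{\lv\in E}b_{\lv}(t;\xx)\,\Pi_{\ba+\lv}(d\yy).
\end{equation}
\end{theorem}

When $\ba=\oo$, the omitted index $\lv=\oo$ has weight zero, since $b_{\nn\oo}(t)=0$ for $\nn\ne\oo$.

\begin{proof}
Let $(\nn^p)$ and $(\tilde\nn^p)$ be any two sequences tending to $(\infty,\xx)$. By \eqref{eq:boundary}, \eqref{eq:v} and \eqref{eq:w}, Lemma~\ref{lem:stability} applies with $j=0$, $u^p=w^0(\cdot\,;\nn^p)-v(\cdot\,;\xx)$ and $\varepsilon^p=0$. It gives
\begin{equation}\label{eq:first}
w^0_{\kk}(s;\nn^p)\to\EE_{\xx}[\XX_s^{\kk}],\qquad\kk\in E,\ s\ge0,
\end{equation}
and likewise for $(\tilde\nn^p)$. In view of \eqref{eq:boundary} and \eqref{eq:first}, the lemma applies again with $j=1$ and
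\[
u^p=w^1(\cdot\,;\nn^p)-w^1(\cdot\,;\tilde\nn^p),
\qquad
\varepsilon^p=\tfrac12\bigl[w^0(\cdot\,;\nn^p)-w^0(\cdot\,;\tilde\nn^p)\bigr].
\]
Hence
\begin{equation}\label{eq:second}
w^1_{\kk}(t;\nn^p)-w^1_{\kk}(t;\tilde\nn^p)\to0,\qquad\kk\in E.
\end{equation}

By Lemma~\ref{lem:tight}, every sequence of initial states tending to $(\infty,\xx)$ has a subsequence along which the law of $\NN_t$ converges to a probability mass function on $E$. As $E$ is discrete, the convergence is in total variation. Let $b$ and $\tilde b$ be two such limits. Since $F^1_{\kk}$ is bounded, \eqref{eq:second} gives
\[
\sum_{\lv\in E}(b_{\lv}-\tilde b_{\lv})F^1_{\kk}(\lv)=0,\qquad\kk\in E,
\]
and $b=\tilde b$ by Lemma~\ref{lem:separation}. Therefore the law of $\NN_t$ converges in total variation, as $\nn\to(\infty,\xx)$, to a probability mass function $b(t;\xx)$.

Since $F^0_{\kk}$ is bounded, \eqref{eq:first} now reads
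\[
\sum_{\lv\in E}b_{\lv}(t;\xx)\int_{\Delta_K}\yy^{\kk}\,\Pi_{\ba+\lv}(d\yy)=\EE_{\xx}[\XX_t^{\kk}],\qquad\kk\in E.
\]
For $\kk=\oo$ both sides equal one. The two sides of \eqref{eq:expansion} are thus probability measures on the compact set $\Delta_K$ with the same moments, and so they coincide.

For continuity, let $\xx^p\to\xx$. Choose $\nn^p$ with $|\nn^p|\ge p$ such that $\nn^p/|\nn^p|$ is within $1/p$ of $\xx^p$, and the law of $\NN_t$ started from $\nn^p$ is within $1/p$ of $b(t;\xx^p)$ in total variation. Then $\nn^p\to(\infty,\xx)$, whence $b(t;\xx^p)\to b(t;\xx)$.
\end{proof}

\begin{remark}
Passing to the limit in the Chapman--Kolmogorov equations gives $b_{\lv}(t+s;\xx)=\sum_{\nn}b_{\nn}(t;\xx)b_{\nn\lv}(s)$, so the weights form an entrance law in the usual sense. Also, Lemma~\ref{lem:stability}, applied to the constant sequence $u^p=w^0(\cdot\,;\nn)-\int v(\cdot\,;\xx)\Pi_{\ba+\nn}(d\xx)$, gives
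\[
\int_{\Delta_K}\Pi_{\ba+\nn}(d\xx)\,P_{\ba}^{\bs}(\xx,\cdot\,;t)=\sum_{\lv\in E}b_{\nn\lv}(t)\,\Pi_{\ba+\lv},\qquad\nn\in E.
\]
This is the intertwining mentioned in Section~\ref{sec:intro}.
\end{remark}

\section{Discussion}\label{sec:discussion}

The proof rests on the identity \eqref{eq:key}. Its case $j=0$ takes the place of duality, moment inversion and reversibility, and its case $j=1$ takes the place of the couplings. Since neither a density nor a stationary law appears, initial states on the boundary of the simplex and vanishing mutation parameters require no approximation argument.

The method does depend on the exact form of the rates in Definition~\ref{def:chain}. The couplings of \citet{BEG} apply to a much wider class of chains, including those arising from diploid selection, and we do not recover their results in that generality. It would be interesting to know whether a counterpart of the family $F^1$ exists for those chains.

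\begin{thebibliography}{99}

\bibitem[Barbour et~al.(2000)]{BEG}
Barbour, A.~D., Ethier, S.~N. and Griffiths, R.~C. (2000).
A transition function expansion for a diffusion model with selection.
\emph{Ann. Appl. Probab.}, 10(1):123--162.

\bibitem[Ethier and Griffiths(1993)]{EG93}
Ethier, S.~N. and Griffiths, R.~C. (1993).
The transition function of a Fleming--Viot process.
\emph{Ann. Probab.}, 21(3):1571--1590.

\bibitem[Ethier and Kurtz(1986)]{EK}
Ethier, S.~N. and Kurtz, T.~G. (1986).
\emph{Markov Processes: Characterization and Convergence}.
Wiley, New York.

\bibitem[Finkelshtein(2014)]{Finkelshtein}
Finkelshtein, D. (2014).
Around Ovsyannikov's method.
arXiv:1412.8628.

\bibitem[Griffiths(1980)]{Griffiths80}
Griffiths, R.~C. (1980).
Lines of descent in the diffusion approximation of neutral Wright--Fisher models.
\emph{Theor. Popul. Biol.}, 17:37--50.

\bibitem[Hudec(2017)]{Hudec}
Hudec, T. (2017).
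Intertwining of the Wright--Fisher diffusion.
\emph{Kybernetika}, 53(4):730--746.

\bibitem[Papaspiliopoulos and Ruggiero(2014)]{PR14}
Papaspiliopoulos, O. and Ruggiero, M. (2014).
Optimal filtering and the dual process.
\emph{Bernoulli}, 20(4):1999--2019.

\bibitem[Rogers and Pitman(1981)]{RP81}
Rogers, L.~C.~G. and Pitman, J.~W. (1981).
Markov functions.
\emph{Ann. Probab.}, 9(4):573--582.

\bibitem[Sant et~al.(2026)]{SJR}
Sant, J., Jenkins, P.~A. and Ruggiero, M. (2026).
A tractable transition function for the Wright--Fisher diffusion with selection via gamma duality.
arXiv:2611.08623.

\bibitem[Tavar\'e(1984)]{Tavare84}
Tavar\'e, S. (1984).
Line-of-descent and genealogical processes, and their applications in population genetics models.
\emph{Theor. Popul. Biol.}, 26:119--164.

\end{thebibliography}

\end{document}
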